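\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{Supp}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}

\begin{document}

\title{Divisibility of polynomials via monomial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rousseau, Turchet and Wang on divisibility between values of polynomials at integral points, including its general form for numerically parallel divisors. The proof applies the Subspace Theorem once, to explicit bases of monomials. It also removes the Cohen--Macaulay hypothesis and lowers the number of divisors from $2n+1$ to $2n$.
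\end{abstract}

\subjclass[2020]{11J87, 11J97, 14G05}

\maketitle

\section{Introduction}

The purpose of this note is to deduce the main theorem of Rousseau, Turchet and Wang \cite{RTW} directly from Schmidt's Subspace Theorem. The problem goes back to Corvaja and Zannier \cite[Theorem 4]{CZ10}, who showed that the integral points of the plane at which five suitable forms all divide a sixth are not Zariski dense. In \cite[Theorem 1.1]{RTW} a statement of this kind is proved in every dimension, with an exceptional set that does not depend on the number field. We prove it in the following form, where $\calO_S$ denotes the ring of $S$-integers.

\begin{theorem}[Compare with {\cite[Theorem 1.1]{RTW}}]\label{thm:forms}
Let $n\ge 2$ and let $k$ be a number field. Let $F_1,\dots,F_r,G\in k[x_0,\dots,x_n]$ be nonconstant forms with $\deg F_i\ge\deg G$ for all $i$, no $n+1$ of which have a common zero in $\PP^n(\bar k)$. There is a proper closed subset $Z\subset\PP^n$ with the following property. For every number field $K\supset k$ and every finite set $S$ of places of $K$ containing the Archimedean ones, only finitely many points outside $Z$ have coordinates $x\in\calO_S^{n+1}$ for which
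\begin{itemize}
\item[{\rm (i)}] $r\ge 2n$ and $G(x)\in F_i(x)\calO_S$ for $i=1,\dots,r$; or
\item[{\rm (ii)}] $r\ge n+2$ and $G(x)\in F_1(x)\cdots F_r(x)\calO_S$.
\end{itemize}
\end{theorem}

In \cite{RTW} the forms are absolutely irreducible, and (i) requires $r\ge 2n+1$. The result is derived there from a theorem on numerically parallel divisors of a Cohen--Macaulay variety, \cite[Theorem 4.1]{RTW}. We prove that theorem as well, on an arbitrary projective variety: see Theorem \ref{thm:general}.

As in \cite{CZ10,RTW}, divisibility can be read as integrality on a blow-up. This gives the next statement, in which $n+2$ replaces the bound $2n+1$ of \cite{RTW}. The hypothesis on the degrees is discussed in Remark \ref{rem:union}.

\begin{theorem}[Compare with {\cite[Theorem 1.3]{RTW}}]\label{thm:blowup}
Let $n\ge2$ and $r\ge n+2$. Let $D_0,\dots,D_r\subset\PP^n$ be hypersurfaces over $k$ in general position, with $\deg D_i\ge\deg D_0$, and put $D=D_1+\dots+D_r$. In the blow-up of $\PP^n$ along $D\cap D_0$, the complement of the strict transform of $D$ is arithmetically pseudo-hyperbolic.
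\end{theorem}

The results of \cite{RTW} on blow-ups of finite sets of points have separate proofs and are not considered here.

\medskip
\paragraph{\texttt{Ideas of the proof}}
The only earlier proof in arbitrary dimension that we know is the one in \cite{RTW}. It applies the theorem of Ru and Vojta \cite{RV} on a blow-up, which must first be shown to be Cohen--Macaulay. It then uses an estimate of Wang and Yasufuku \cite{WY} for the constant $\beta$, and Levin's extension \cite{Lev14} of the theorem of Evertse and Ferretti \cite{EF}. We use none of these results, nor the filtrations and Chow weights behind them.

Our argument is already visible in case (ii) for $r=n+2$ linear forms. Let $R_m$ be the space of forms of degree $m$ and let $u=G/(F_1\cdots F_{n+2})$. The spaces of rational functions
\[
W_1=uR_{n+1}\qquad\text{and}\qquad W_2=u^2R_{2(n+1)}
\]
are spanned by functions that are $S$-integral at the points in question. Take $G,F_1,\dots,F_n$ as coordinates. Among the monomials of degree $j(n+1)$ each variable has mean exponent $j$. So the product of the monomial basis of $W_j$ has order exactly zero along $F_1,\dots,F_n$. On the subspace $W_1\cap W_2=uGR_n$ the mean order is $\frac n{n+1}-1$, which is negative. If we delete these monomials from the basis of $W_1$ and adjoin the basis of $W_2$, we therefore get a basis of $W_1+W_2$ whose product \emph{vanishes} along $F_1,\dots,F_n$. This is what the Subspace Theorem needs. In general the same count holds up to lower order terms, and case (i) is handled by putting $G^{n-1}$ in place of $G$.

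Several ideas come from earlier work. Applying the Subspace Theorem to a space of integral functions, with a basis depending on the place, is the method of Corvaja and Zannier \cite{CZ02,CZ04}. Bases made of monomials in the equations of the divisors are used by Evertse and Ferretti \cite{EF}, and the averaging of their exponents by symmetry appears also in Ru and Wang \cite[Lemma 2.1]{RW}. Up to a common factor, $W_1+W_2$ is a graded piece of an ideal with two coprime generators, and such spaces are central to Levin's work on greatest common divisors \cite{Lev19}. As in \cite{WY,RTW}, the gain thus comes from a locus of codimension two. Finally, the device that turns numerical into linear equivalence is taken from \cite{Lev14}.

\medskip
Section \ref{sec:heights} recalls the facts that we quote. Section \ref{sec:bases} constructs the bases and derives a height inequality, from which Section \ref{sec:proofs} deduces the theorems.

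\section{Heights and the Subspace Theorem}\label{sec:heights}

Varieties are geometrically integral. Varieties and divisors are defined over a number field $k$, and $K$ denotes a finite extension of $k$. The absolute values $|\cdot|_v$, $v\in M_K$, are normalized to satisfy the product formula, and $S\subset M_K$ is a finite set containing the Archimedean places. For a nonzero vector $y$ over $K$ we put $\|y\|_v=\max_j|y_j|_v$ and $h(y)=\sum_v\log\|y\|_v$. An \emph{$M_K$-constant} is a family of real numbers $\{\gamma_v\}_{v\in M_K}$, almost all zero.

A Cartier divisor $D$ on a projective variety $V$ has Weil functions $\lambda_{D,v}$. Up to $M_K$-constants they are unique, additive in $D$ and compatible with pullback. We use the following standard facts; see \cite[Chapters 4 and 10]{Lang}.
\begin{itemize}
\item[(H1)] Outside $\supp D$ we have $\sum_v\lambda_{D,v}=h_D+O(1)$. If $D$ is effective, the $\lambda_{D,v}$ can be chosen nonnegative, and we always choose them so.
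\item[(H2)] If effective divisors $D_1,\dots,D_q$ have no common point, then $\min_i\lambda_{D_i,v}$ is bounded by an $M_K$-constant.
\item[(H3)] If $A$ is ample, then $h_A$ is bounded below, and every subset of $V(K)$ on which $h_A$ is bounded is finite.
\end{itemize}

Effective divisors on a variety of dimension $n$ are \emph{in general position} if any $j$ of them meet in dimension at most $n-j$, a negative dimension meaning the empty set. For a family of at least $n+1$ ample divisors it is equivalent to ask that no $n+1$ of them meet, because an ample divisor meets every subvariety of positive dimension.

For $D$ effective, a subset of $V(K)\setminus\supp D$ is \emph{$(D,S)$-integral} if on it the functions $\lambda_{D,v}$, $v\notin S$, are bounded by an $M_K$-constant. This depends only on $\supp D$. The complement of $D$ is \emph{arithmetically pseudo-hyperbolic} if there is a proper closed subset of $V$ which, for all $K$ and $S$, contains all but finitely many points of each $(D,S)$-integral set.

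Our only input from Diophantine approximation is the Subspace Theorem of Schmidt and Schlickewei, with Vojta's refinement on the exceptional set.

\begin{theorem}[\cite{Voj89}; see also \cite{Sch93}]\label{thm:subspace}
Let $\mathcal F$ be a finite set of nonzero linear forms in $M$ variables over $k$. There is a finite union $U$ of hyperplanes of $\PP^{M-1}$, depending only on $\mathcal F$, such that for all $K$, $S$ and $\epsilon>0$,
\[
\sum_{v\in S}\max_{\calB}\sum_{\ell\in\calB}\log\frac{\|y\|_v}{|\ell(y)|_v}\le (M+\epsilon)h(y)+O(1)\qquad\text{for } y\in\PP^{M-1}(K)\setminus U.
\]
Here $\calB$ runs over the linearly independent subsets of $\mathcal F$.
\end{theorem}

We have included the zero loci of the forms in $U$, and absorbed the finitely many exceptional points of the usual statement into the constant $O(1)$. Such constants may depend on $K$ and $S$, but never on the point.

\section{Monomial bases and one height inequality}\label{sec:bases}

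Throughout this section $V$ is a projective variety of dimension $n\ge1$, and $c$ is an integer with $1\le c\le n$. We set
\[
e=n+1,\qquad r=e+c,\qquad \kappa=(2e)^{-e}.
\]
Let $f_0,\dots,f_r$ be nonzero sections of an ample line sheaf $\calL$ whose divisors are in general position. They define a finite morphism $\phi=[f_0:\dots:f_r]\colon V\to\PP^r$. The graded domain $R=k[f_0,\dots,f_r]$ is the homogeneous coordinate ring of $\phi(V)$. Thus $\rho(m):=\dim R_m$ is a polynomial for large $m$, and
\[
\rho(m)=\Delta\frac{m^n}{n!}+O(m^{n-1}),\qquad\text{where }\Delta=\deg\phi(V).
\]

\subsection{The bases}
Put $p=f_1\cdots f_r$ and $u=f_0^c/p$, so that $u$ has degree $-e$. For a positive integer $N$, consider the spaces of rational functions
\[
W_j=u^{jN}R_{jeN}\quad(j=1,2),\qquad W=W_1+W_2,\qquad M=\dim W.
\]
By a \emph{generator} we mean the product of $u^{jN}$ and a monomial of degree $jeN$ in $f_0,\dots,f_r$, where $j=1$ or $2$. The generators span $W$.

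\begin{lemma}\label{lem:basis}
Let $N$ be sufficiently large. For every set $I\subset\{1,\dots,r\}$ with $n$ elements, $W$ has a basis $\calB_I$ of generators such that $\prod_{w\in\calB_I}w=f_0^{m_0}\cdots f_r^{m_r}$ with
\[
m_0\ge0,\qquad m_i\ge-2NM\ \text{ for all } i,\qquad m_i\ge\kappa NM\ \text{ for } i\in I.
\]
\end{lemma}

\begin{proof}
The first two inequalities hold for every basis of generators. For the third, we may assume that $I=\{1,\dots,n\}$. We write $f^a=f_0^{a_0}\cdots f_n^{a_n}$ and $|a|=a_0+\dots+a_n$ for $a\in\mathbb Z_{\ge0}^{n+1}$. Implied constants in this proof are independent of $N$.

\smallskip
\emph{Step 1: independent monomials.}
Since $f_0,\dots,f_n$ have no common zero, $R/f_0R$ is a finite module over $B=k[f_1,\dots,f_n]$. Its Hilbert function is $\rho(m)-\rho(m-1)\sim\Delta m^{n-1}/(n-1)!$. Hence $B$ is a polynomial ring in $n$ variables, over which $R/f_0R$ has rank $\Delta$. Choose monomials $b_1,\dots,b_\Delta$ in $f_0,\dots,f_r$ whose classes in $R/f_0R$ are linearly independent over $B$. After multiplying them by powers of $f_1$, we may assume that they have a common degree $s$.

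Let $z$ be a nontrivial $k$-linear combination of products $b_tf^a$, and let $\alpha$ be the least value of $a_0$ that occurs in it. We claim that
\begin{equation}\label{eq:indep}
p^Nz\notin f_0^{\alpha+1}R.
\end{equation}
Otherwise, cancelling $f_0^\alpha$ gives $p^N\sum_tQ_tb_t\in f_0R$ with $Q_t\in B$ not all zero. By general position the finite $B$-module $R/(f_0,p)$ has Krull dimension less than $n$, so the ideal $(f_0,p)$ contains a nonzero $q\in B$. Then $q^N\in(f_0,p^N)$, and so $\sum_tq^NQ_tb_t\in f_0R$. This contradicts the choice of the $b_t$.

\smallskip
\emph{Step 2: the basis.}
Consider the families of generators
\[
\calA_j=\{u^{jN}b_tf^a:\ 1\le t\le\Delta,\ |a|=jeN-s\}\qquad(j=1,2).
\]
Let $\calA_0\subset\calA_1$ be the subfamily with $a_0\ge cN$, and let $\calA=(\calA_1\setminus\calA_0)\cup\calA_2$.

A linear relation among the members of $\calA$ has the form $u^Nz+u^{2N}z'=0$, that is, $p^Nz=-f_0^{cN}z'$. Here $z$ and $z'$ are combinations of the $b_tf^a$, and $a_0<cN$ in every term of $z$. By \eqref{eq:indep} the combination $z$ is trivial. Hence $z'=0$, and $z'$ is trivial by \eqref{eq:indep} again. So $\calA$ is linearly independent.

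The number of products $b_tf^a$ of degree $m$ is $\Delta\binom{m-s+n}{n}=\rho(m)+O(m^{n-1})$. Moreover $W_1\cap W_2$ contains $u^Nf_0^{cN}R_{(e-c)N}=u^{2N}p^NR_{(e-c)N}$. Therefore
\begin{equation}\label{eq:dim}
M\le\rho(eN)+\rho(2eN)-\rho((e-c)N)=\#\calA+O(N^{n-1}).
\end{equation}
We can thus complete $\calA$ to a basis $\calB_I$ of $W$ by adding $O(N^{n-1})$ generators.

\smallskip
\emph{Step 3: the exponents.}
Fix $i\in I$. The added generators contribute at least $-O(N^n)$ to $m_i$, and $u^{jN}b_tf^a$ contributes at least $a_i-jN$. By symmetry, the mean of $a_i$ over all $a$ with $|a|=m$ is $m/e$. Hence the mean of $a_i-jN$ over $\calA_j$ is $-s/e$ for $j=1,2$. Replacing $a_0$ by $a_0-cN$, we see in the same way that the mean of $a_i-N$ over $\calA_0$ is $-(cN+s)/e$. All three families have $O(N^n)$ members, so
\[
m_i\ge\frac{cN}{e}\,\#\calA_0-O(N^n)=\frac{c(e-c)^n}{e}\cdot\frac{\Delta N^{n+1}}{n!}-O(N^n).
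\]
On the other hand, \eqref{eq:dim} gives $NM\le(1+2^n)e^n\Delta N^{n+1}/n!+O(N^n)$. Since $c(e-c)^n\ge1$ and $(1+2^n)e^{n+1}<1/\kappa$, we obtain $m_i\ge\kappa NM$ for large $N$.
\end{proof}

\subsection{The height inequality}
For $P\in V(K)$ with $f_0\cdots f_r(P)\ne0$, set
\[
\lambda_{i,v}(P)=\log\frac{\max_j|f_j(P)|_v}{|f_i(P)|_v}\ge0,\qquad \Lambda_v=\sum_{i=1}^r\lambda_{i,v},\qquad \Theta=\sum_{v\notin S}\max\{0,\Lambda_v-c\lambda_{0,v}\}.
\]
Then $\lambda_{i,v}$ is a Weil function for the divisor of $f_i$, and $\sum_v\lambda_{i,v}=h_\calL$, where $h_\calL=h\circ\phi$. The quantity $\Theta(P)$ measures how far $p(P)$ is from dividing $f_0(P)^c$.

\begin{proposition}\label{prop:ineq}
There is a proper closed subset $Z\subset V$, containing the zeros of $f_0\cdots f_r$, such that for all $K$ and $S$,
\[
\Theta(P)\ge\frac\kappa3\,h_\calL(P)-O(1)\qquad\text{for } P\in V(K)\setminus Z.
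\]
\end{proposition}

\begin{proof}
Fix $N$ as in Lemma \ref{lem:basis} and a basis $w_1,\dots,w_M$ of $W$ made of generators. Put $y=(w_1(P),\dots,w_M(P))$. Each generator is a linear form in $w_1,\dots,w_M$; let $U$ be given by Theorem \ref{thm:subspace} for these forms. Let $Z$ consist of the zeros of $f_0\cdots f_r$ and the points with $y\in U$. This closed set does not depend on $K$ or $S$, and it is proper because the $w_j$ are linearly independent.

Let $P\in V(K)\setminus Z$. For a Laurent monomial $w=\prod f_i^{\nu_i}$ of degree zero we have
\begin{equation}\label{eq:monomial}
-\log|w(P)|_v=\sum_{i=0}^r\nu_i\lambda_{i,v}.
\end{equation}
Applied to the generators, this gives $\log\|y\|_v\le2N\max\{0,\Lambda_v-c\lambda_{0,v}\}\le 2N\Lambda_v$ for every $v$. Hence
\begin{equation}\label{eq:upper}
\sum_{v\notin S}\log\|y\|_v\le2N\Theta\qquad\text{and}\qquad h(y)\le2Nrh_\calL.
\end{equation}
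For $v\in S$, let $I_v$ be the set of indices of the $n$ largest among $\lambda_{1,v},\dots,\lambda_{r,v}$. The others are $O(1)$ by (H2). So \eqref{eq:monomial} and Lemma \ref{lem:basis} give
\[
-\sum_{w\in\calB_{I_v}}\log|w(P)|_v\ge\kappa NM\Lambda_v-O(1).
\]
We insert this in Theorem \ref{thm:subspace} and subtract $M\sum_{v\in S}\log\|y\|_v$ from both sides:
\[
\kappa NM\sum_{v\in S}\Lambda_v\le M\sum_{v\notin S}\log\|y\|_v+\epsilon h(y)+O(1).
\]
With $\epsilon=\kappa M/(2r)$, it follows from \eqref{eq:upper} that $\kappa\sum_{v\in S}\Lambda_v\le2\Theta+\kappa h_\calL+O(1)$. Finally, by the definition of $\Theta$,
\[
\sum_{v\in S}\Lambda_v=rh_\calL-\sum_{v\notin S}\Lambda_v\ge rh_\calL-ch_\calL-\Theta=(n+1)h_\calL-\Theta.
\]
The last two inequalities yield $\kappa nh_\calL\le(2+\kappa)\Theta+O(1)$, which implies the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:forms} and Theorem \ref{thm:blowup}}\label{sec:proofs}

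Both theorems follow from the next one. It contains \cite[Theorem 4.1]{RTW}, where in addition $V$ is Cohen--Macaulay, $d_i\ge d_0$, and $r\ge2n+1$ in (i). We write $\equiv$ for numerical equivalence.

\begin{theorem}\label{thm:general}
Let $V$ be a projective variety of dimension $n\ge1$ over $k$, and let $r\ge n+2$. Let $D_0,\dots,D_r$ be effective Cartier divisors on $V$ in general position, with $D_i\equiv d_iA$ for an ample Cartier divisor $A$ and positive integers $d_i$. There is a proper closed subset $Z\subset V$, containing the $D_i$, such that for all $K$, $S$ and every $M_K$-constant $\{\gamma_v\}$, only finitely many $P\in V(K)\setminus Z$ satisfy
\begin{itemize}
\item[{\rm (i)}] $r\ge2n$ and $\frac1{d_i}\lambda_{D_i,v}(P)\le\frac1{d_0}\lambda_{D_0,v}(P)+\gamma_v$ for all $v\notin S$ and $1\le i\le r$; or
\item[{\rm (ii)}] $\sum_{i=1}^r\frac1{d_i}\lambda_{D_i,v}(P)\le\frac1{d_0}\lambda_{D_0,v}(P)+\gamma_v$ for all $v\notin S$.
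\end{itemize}
\end{theorem}

Theorem \ref{thm:blowup} is the case $V=\PP^n$ of the following consequence.

\begin{theorem}\label{thm:blowupgeneral}
In the setting of Theorem \ref{thm:general}, assume that $d_i\ge d_0$ for all $i$. Let $D=D_1+\dots+D_r$, let $\pi\colon X\to V$ be the blow-up along the subscheme $D\cap D_0$, and let $\widetilde D$ be the strict transform of $D$. Then $X\setminus\widetilde D$ is arithmetically pseudo-hyperbolic.
\end{theorem}

We first deduce Theorem \ref{thm:forms} from Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Put $F_0=G$, $d_i=\deg F_i$ and $D_i=[F_i=0]$. Enlarging $S$ preserves (i) and (ii), so we may assume that all coefficients lie in $\calO_S$. For $v\notin S$ we can then take $\lambda_{D_i,v}=d_i\log\|x\|_v-\log|F_i(x)|_v\ge0$. Since $\log\|x\|_v\le0$ and $d_i\ge d_0$, condition (i) gives $\lambda_{D_i,v}\le\lambda_{D_0,v}$, and condition (ii) gives $\sum_{i=1}^r\lambda_{D_i,v}\le\lambda_{D_0,v}$. As $1/d_i\le1/d_0$, the corresponding condition of Theorem \ref{thm:general} holds with $\gamma_v=0$.
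\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
Let $d$ be a common multiple of the $d_i$. Replacing $D_i$ by $(d/d_i)D_i$ and $A$ by $dA$, we may assume that all $d_i=1$. We treat (i) and (ii) separately, and take the union of the two exceptional sets and of all the $D_i$.

\smallskip
\emph{Step 1: reduction to one inequality.}
Put $c=\max\{1,n-1\}$ in case (i) and $c=1$ in case (ii). Then $r\ge n+1+c$. Both conditions remain true when we discard the divisors $D_i$ with $i>n+1+c$, so we may assume that $r=n+1+c$. We claim that there is an $M_K$-constant $\{\gamma'_v\}$ such that the points in question satisfy
\begin{equation}\label{eq:common}
\sum_{i=1}^r\lambda_{D_i,v}(P)\le c\lambda_{D_0,v}(P)+\gamma_v'\qquad\text{for } v\notin S.
\end{equation}
In case (ii) this is the hypothesis. In case (i), given $P$ and $v$, renumber the divisors so that $\lambda_{D_1,v}(P)\ge\dots\ge\lambda_{D_r,v}(P)$. By (i),
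\[
\lambda_{D_n,v}(P)\le\min_{0\le i\le n}\lambda_{D_i,v}(P)+|\gamma_v|.
\]
So by (H2) the terms of the sum in \eqref{eq:common} with $i\ge n$ are bounded by an $M_K$-constant. Each of the other $n-1$ terms is at most $\lambda_{D_0,v}(P)+\gamma_v$, and \eqref{eq:common} follows.

If the $D_i$ are linearly equivalent, as they are on $\PP^n$, we are done: \eqref{eq:common} says that $\Theta(P)=O(1)$, and Proposition \ref{prop:ineq} and (H3) apply.

\smallskip
\emph{Step 2: numerical equivalence.}
In general, fix an integer $m$ with $\kappa(m+1)>6r$; recall that $\kappa$ depends only on $n$. Ampleness is a numerical property, so the divisors $(m+1)A-mD_i\equiv A$ are ample. Choose $t\ge1$ such that their $t$-th multiples are very ample. Choose successively general members
\[
B_i\in\bigl|\,t(m+1)A-tmD_i\,\bigr|\qquad(0\le i\le r),
\]
defined over $k$, so that $D_0,\dots,D_r,B_0,\dots,B_r$ are in general position. The divisors $tmD_i+B_i$ are then in general position, and they are cut out by sections $f_i$ of $\calL=\calO(t(m+1)A)$. Let $Z$ be given by Proposition \ref{prop:ineq} for these sections. It does not depend on $K$, $S$ or $\{\gamma_v\}$.

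Up to $M_K$-constants we have $\lambda_{i,v}=tm\lambda_{D_i,v}+\lambda_{B_i,v}$, so \eqref{eq:common} gives $\Lambda_v-c\lambda_{0,v}\le\sum_{i=1}^r\lambda_{B_i,v}$ for $v\notin S$. Also $h_{B_i}\le2th_A+O(1)$ by (H3), because $2tA-B_i\equiv tA$ is ample. Hence every $P\in V(K)\setminus Z$ satisfying \eqref{eq:common} has
\[
\frac{\kappa\,t(m+1)}3\,h_A(P)\le\Theta(P)+O(1)\le\sum_{i=1}^rh_{B_i}(P)+O(1)\le2rt\,h_A(P)+O(1).
\]
By the choice of $m$, the height $h_A(P)$ is bounded, and (H3) concludes the proof.
\end{proof}

\subsection{Integral points on the blow-up}

\begin{proof}[Proof of Theorem \ref{thm:blowupgeneral}]
We argue as in \cite[Lemma 1]{CZ10}. Let $E$ be the exceptional divisor, so that $\pi^*D-E$ and $\pi^*D_0-E$ are effective Cartier divisors. If $g$ and $f$ are local equations of $D_0$ and $D$, then locally $X$ is the closure in $V\times\PP^1$ of the graph of $[g:f]$. In these terms $\pi^*D-E$ is cut out by the second coordinate of $\PP^1$. Its support is contained in $\supp D\times\{[1:0]\}$, and contains the part of this set outside $D_0$, which is dense by general position. Thus $\pi^*D-E$ and $\widetilde D$ have the same support.

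On a $(\widetilde D,S)$-integral set we therefore have, outside $\pi^{-1}(D_0)$ and up to $M_K$-constants,
\[
\sum_{i=1}^r\lambda_{D_i,v}\circ\pi\le\lambda_{E,v}\le\lambda_{D_0,v}\circ\pi\qquad\text{for } v\notin S.
\]
Since $d_i\ge d_0$, this implies condition (ii) of Theorem \ref{thm:general}. As $\pi$ is injective outside $\pi^{-1}(Z)$, only finitely many points of the set lie outside $\pi^{-1}(Z)$.
\end{proof}

\begin{remark}\label{rem:union}
If $V$ is Cohen--Macaulay, then $D\cap D_0$ is the scheme-theoretic union of the $D_i\cap D_0$, which is the center used in \cite[Theorems 1.3 and 4.2]{RTW}. Indeed, on $D_0$ the equation of each $D_j$ is a nonzerodivisor modulo that of $D_1+\dots+D_{j-1}$, so the intersection of the ideals of the $D_j$ is their product.

The hypothesis $d_i\ge d_0$ appears in \cite[Theorem 4.1]{RTW}, but is not repeated in those two statements. Their proof first replaces the $D_i$ by multiples of equal degree. This changes the blow-up, so we keep the hypothesis and make no claim without it.
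\end{remark}

\begin{remark}
The bound $r\ge n+2$ in Theorem \ref{thm:forms}(ii) and Theorem \ref{thm:blowup} is sharp, as one sees from the $n+1$ coordinate hyperplanes and points with $S$-unit coordinates.

For $n=2$, Theorem \ref{thm:forms}(i) allows $r=4$, whereas the bound $r\ge5$ of \cite[Theorem 4]{CZ10} is sharp. There is no conflict, because in \cite{CZ10} the form $G$ may vanish at a common zero of two of the $F_i$. For example, $x_1$, $x_0-x_1$, $x_2$ and $x_0-x_2$ all divide $x_0$ at the points $\bigl((1+\xi)(1+\eta),\,1+\xi,\,1+\eta\bigr)$ with $\xi,\eta\in\calO_S^*$.
\end{remark}

\end{document}
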